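\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof that two-shock solutions of the isentropic Euler system
need not maximize the energy dissipation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
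Chiodaroli and Kreml proved that, for the planar isentropic Euler system with
$p(\rho)=\rho^\gamma$ and $1\le\gamma<3$, the self-similar solution of a
two-shock Riemann problem may violate the entropy rate criterion of Dafermos.
We give a short proof which includes the convex integration. Two thin and fast
streams of gas collide, and the comparison of the dissipation rates reduces to
the monotonicity of a function with derivative
$\frac{3-\gamma}{2}\rho^{\gamma-2}$. The competing solutions come from an
explicit iteration inside one fixed simplex. The same tools give
non-uniqueness for all two-shock data.
\end{abstract}

\section{Introduction}

The subject of this note is the isentropic Euler system in the plane,
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\de_t\rho+\dv_x(\rho v)=0,\\
\de_t(\rho v)+\dv_x(\rho v\otimes v)+\nabla_x p(\rho)=0,
\end{array}\right.
\end{equation}
for a density $\rho$ and a velocity $v$, with pressure $p(\rho)=\rho^\gamma$,
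$\gamma\ge1$. The internal energy $\ep$ satisfies $\ep'=p/\rho^2$. Thus
$\ep=\rho^{\gamma-1}/(\gamma-1)$ if $\gamma>1$, and $\ep=\log\rho$ if
$\gamma=1$. Write $\eta=\rho\ep(\rho)+\frac12\rho|v|^2$ for the energy density.
A bounded weak solution is \emph{admissible} if
\begin{equation}\label{eq:energy}
\de_t\eta+\dv_x\big[(\eta+p(\rho))v\big]\le0 .
\end{equation}
Both \eqref{eq:euler} and \eqref{eq:energy} are understood in the sense of
distributions, with test functions in $C_c^\infty(\R^2\times[0,\infty))$ and
the usual terms for the initial data. We prescribe Riemann data
\begin{equation}\label{eq:data}
(\rho,v)(x,0)=(\rho_\pm,v_\pm)\quad\text{for }\pm x_2>0,
\end{equation}
where $\rho_\pm>0$ and $v_\pm=(v_{\pm1},v_{\pm2})$ are constant. The pressures
and energy densities of these two states are denoted by $p_\pm$ and $\eta_\pm$.

The problem has a classical self-similar solution, which depends only on
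$x_2/t$. Inequality \eqref{eq:energy} does not single it out. De Lellis and
Sz\'ekelyhidi \cite{DLS1,DLS2} showed by convex integration that admissible
solutions of \eqref{eq:euler} are not unique in general, and Chiodaroli,
De Lellis and Kreml \cite{CDK} found examples with Riemann data.

\subsection{Entropy rate admissibility criterion}

Dafermos \cite{Da1} suggested keeping only those solutions whose total energy
decreases fastest. Since the data \eqref{eq:data} have infinite energy, we
follow \cite{CK} and set
\[
E_L[\rho,v](t)=\int_{(-L,L)^2}\eta(x,t)\dd x,\qquad
D_L[\rho,v](t)=\frac{\mathrm d_+}{\mathrm dt}E_L[\rho,v](t).
\]

\begin{definition}\label{d:rate}
A weak solution $(\rho,v)$ is \emph{entropy rate admissible} if, for some
$L^*>0$, no weak solution $(\tilde\rho,\tilde v)$ agrees with it up to a time
$\tau\ge0$ and satisfies $D_L[\tilde\rho,\tilde v](\tau)<D_L[\rho,v](\tau)$ for
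all $L\ge L^*$.
\end{definition}

Feireisl \cite{Fe} showed that the criterion rejects the oscillatory solutions
he constructed by convex integration. Chiodaroli and Kreml \cite{CK} then found
that it can reject the classical solution too. We reprove their two theorems,
of which the second is the main one.

\begin{theorem}[\cite{CK}]\label{t:many}
Let $\gamma\ge1$. Assume that $v_{-1}=v_{+1}$ and
\begin{equation}\label{eq:twoshocks}
v_{-2}-v_{+2}>\sqrt{\frac{(\rho_--\rho_+)(p_--p_+)}{\rho_-\rho_+}},
\end{equation}
so that the self-similar solution consists of two shocks. Then
\eqref{eq:euler}--\eqref{eq:data} has infinitely many admissible solutions.
\end{theorem}

\begin{theorem}[\cite{CK}]\label{t:main}
Let $1\le\gamma<3$. For some data as in Theorem~\ref{t:many}, the self-similar
solution $(\rho_c,v_c)$ is not entropy rate admissible. More precisely,
infinitely many admissible solutions $(\rho,v)$ with these data stay away from
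vacuum and satisfy
\[
D_L[\rho,v](0)<D_L[\rho_c,v_c](0)\quad\text{for every }L>0 .
\]
\end{theorem}

Related failures are now known for a local version of the criterion \cite{Ma},
for the least action principle \cite{MP} and for the full Euler system
\cite{CFKM}. Gimperlein \cite{Gi} showed, using the subsolutions of Horimoto
\cite{Ho}, that a contact discontinuity violates the criterion for every
increasing pressure law. That argument uses three intermediate regions and an
existing convex integration theorem, and it does not concern two-shock data.

The proof in \cite{CK} has an algebraic and an analytic part, and we shorten
both. The algebraic part solves the jump conditions for general data,
determines the signs of the resulting radicals, and locates the minimum of the
dissipation rate as a function of the intermediate density. We instead fix two
intermediate densities, $1$ and $\frac12$, and let the density of the incoming
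gas tend to zero. One limit then gives the subsolution property, the
admissibility and the comparison of the rates. Theorem~\ref{t:many} is not
needed for this.

The analytic part is an oscillation lemma from \cite{CDK}. Its proof combines a
geometric lemma on a convex hull, waves adapted to each small cylinder of a
covering, and the Baire category theorem. We restrict the velocity to five
values. The relaxed states then form a simplex whose edges are all wave
directions. Ten fixed plane waves suffice, and their amplitudes are given by a
formula.

Several ingredients are borrowed. The linear relaxation and its third order
potentials are due to \cite{DLS1,DLS2}, and fan subsolutions to \cite{CDK}.
Solutions with finitely many states, five of them in the plane, were first
constructed by Luo, Xie and Xin \cite{LXX}; see also \cite{AF}. Our iteration
is modelled on the scalar example and the principle of controlled weak
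convergence in Sz\'ekelyhidi's notes \cite{Sz}. Perturbing the two-shock
solution, and using a strong collision, are ideas of \cite{CK}, and mirror
symmetric data appear in \cite{MP}. None of these works is needed to check the
proofs below.

Section~\ref{s:self} recalls the two-shock solution, and Section~\ref{s:sub}
turns subsolutions into solutions. Theorems~\ref{t:many} and~\ref{t:main} are
proved in Sections~\ref{s:many} and~\ref{s:main}, which are independent of each
other. Section~\ref{s:rem} contains some complements.

\section{Self-similar solutions of the Riemann problem}\label{s:self}

Consider data as in Theorem~\ref{t:many}. For $r\ge\max\rho_\pm$ and
$\Pi\ge\max p_\pm$ put
\begin{equation}\label{eq:apm}
a_\pm(r,\Pi)=\sqrt{(\Pi-p_\pm)\Big(\frac1{\rho_\pm}-\frac1r\Big)},
\qquad \Phi=a_-+a_+ .
\end{equation}
The function $r\mapsto\Phi(r,p(r))$ increases strictly from the right-hand side
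of \eqref{eq:twoshocks} to infinity. Hence it equals $v_{-2}-v_{+2}$ at exactly
one point $r=\rho_m>\max\rho_\pm$.

If $(\rho,v)$ is an admissible solution, so is $(\rho,v+V)(x-Vt,t)$ for any
constant $V\in\R^2$. After such a Galilean transformation we have
$v_\pm=(0,\mp a_\pm)$, with $a_\pm=a_\pm(\rho_m,p(\rho_m))$. The classical
solution (see \cite[Chapter 9]{Da}) then consists of gas at rest, with density
$\rho_m$, between two shocks of speeds
$\nu_\pm=\pm\rho_\pm a_\pm/(\rho_m-\rho_\pm)$.

The following standard fact will be used only for Theorem~\ref{t:many}.

\begin{lemma}\label{l:strict}
Both shocks dissipate energy strictly:
\[
\pm\big[\nu_\pm(\rho_m\ep(\rho_m)-\eta_\pm)+(\eta_\pm+p_\pm)v_{\pm2}\big]<0 .
\]
\end{lemma}

\begin{proof}
Let $d=1/\rho_\pm-1/\rho_m>0$. We have
$\rho_\pm(v_{\pm2}-\nu_\pm)=-\rho_m\nu_\pm$, $v_{\pm2}=-\rho_m\nu_\pm d$ and
$v_{\pm2}^2=(p(\rho_m)-p_\pm)d$. So the left-hand side equals
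\[
\rho_m|\nu_\pm|\Big[\ep(\rho_m)-\ep(\rho_\pm)-\frac{p(\rho_m)+p_\pm}{2}\,d\Big].
\]
The bracket is the integral of the strictly convex function $y^{-\gamma}$ over
$[1/\rho_m,1/\rho_\pm]$ minus its trapezoidal approximation, so it is negative.
\end{proof}

\section{Subsolutions}\label{s:sub}

Given $\nu_-<\nu_+$, divide the half-space $t>0$ into the regions
\[
P_-=\{x_2<\nu_-t\},\qquad P_1=\{\nu_-t<x_2<\nu_+t\},\qquad
P_+=\{x_2>\nu_+t\}.
\]
In $P_\pm$ we keep the initial states. In $P_1$ we place gas of density $r$
whose velocity has mean zero and covariance matrix $R$. The conserved
quantities and their fluxes are then as follows, with
$\eta_1=r\ep(r)+\frac r2\tr R$:
\begin{equation}\label{eq:table}
\begin{array}{l|cc|cc}
 &\text{density in }P_\pm&\text{flux in }P_\pm
 &\text{density in }P_1&\text{flux in }P_1\\ \hline
\text{mass}&\rho_\pm&\rho_\pm v_\pm&r&0\\
\text{momentum}&\rho_\pm v_\pm&\rho_\pm v_\pm\otimes v_\pm+p_\pm\id
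 &0&rR+p(r)\id\\
\text{energy}&\eta_\pm&(\eta_\pm+p_\pm)v_\pm&\eta_1&0
\end{array}
\end{equation}

\begin{definition}\label{d:sub}
Let $\nu_-<\nu_+$, let $r>0$, and let $R$ be a symmetric $2\times2$ matrix
which is either zero or positive definite. We call $(\nu_\pm,r,R)$ an
\emph{admissible fan subsolution} if, for both signs and with $e_2=(0,1)$,
\begin{align}
\rho_\pm(v_{\pm2}-\nu_\pm)&=-r\nu_\pm,\label{eq:mass}\\
rRe_2+(p(r)-p_\pm)e_2&=-r\nu_\pm v_\pm,\label{eq:mom}\\
\pm\big[\nu_\pm(\eta_1-\eta_\pm)+(\eta_\pm+p_\pm)v_{\pm2}\big]&\le0.
\label{eq:adm}
\end{align}
\end{definition}

These are the jump conditions on $x_2=\nu_\pm t$ for the three rows of
\eqref{eq:table}, where \eqref{eq:mass} has been used to simplify
\eqref{eq:mom}. They say that the piecewise constant fields \eqref{eq:table}
conserve mass and momentum and satisfy the energy inequality, with the initial
data \eqref{eq:data}. The two-shock solution of Section~\ref{s:self} is the
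case $r=\rho_m$, $R=0$.

\begin{proposition}\label{p:sub}
An admissible fan subsolution yields an admissible solution of
\eqref{eq:euler}--\eqref{eq:data} whose density takes only the values
$\rho_\pm$ and $r$, and such that
\begin{equation}\label{eq:rate}
D_L[\rho,v](0)=2L\big[\nu_+(\eta_1-\eta_+)-\nu_-(\eta_1-\eta_-)\big]
\quad\text{for all }L>0 .
\end{equation}
If $R$ is positive definite, it yields infinitely many such solutions.
\end{proposition}

The proof rests on the following form of the oscillation lemma
\cite[Lemma 3.7]{CDK}, which we prove in full below.

\begin{lemma}\label{l:osc}
Let $R$ be symmetric and positive definite, and let $\Omega\subset\R^2\times\R$
be open and nonempty. There are infinitely many $w\in L^\infty(\R^3;\R^2)$ with
$w=0$ outside $\Omega$, $|w|^2=\tr R$ in $\Omega$, and
\[
\dv_xw=0,\qquad \de_tw+\dv_x(w\otimes w-R\mathbf 1_\Omega)=0
\qquad\text{in }\mathcal D'(\R^3).
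\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:sub}]
Take $w$ from Lemma~\ref{l:osc} with $\Omega=P_1$, or $w=0$ if $R=0$. Set
$(\rho,v)=(\rho_\pm,v_\pm)$ in $P_\pm$ and $(\rho,v)=(r,w)$ in $P_1$. Then
$\eta=\eta_1$ in $P_1$. The density--flux pairs of $(\rho,v)$ differ from the
three rows of \eqref{eq:table} by
\[
(0,\,rw),\qquad r\,(w,\,w\otimes w-R\mathbf 1_{P_1}),\qquad
\big(0,\,(\eta_1+p(r))w\big).
\]
These fields vanish for $t\le0$ and have zero space-time divergence in all of
$\R^3$. They therefore contribute nothing to the weak formulations, even for
test functions which do not vanish at $t=0$. So $(\rho,v)$ is an admissible
solution. For small $t$ its energy is
\[
E_L(t)=2L\big[(L+\nu_-t)\eta_-+(\nu_+-\nu_-)t\,\eta_1+(L-\nu_+t)\eta_+\big],
\]
which gives \eqref{eq:rate}.\footnote{As in \cite{CK}, we use a representative
for which $|w|^2=\tr R$ everywhere in $P_1$. For the representative which is
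weakly continuous in time, $E_L(t)$ is the same for almost every $t$ and no
larger for the other $t$. Its upper right derivative at $0$ is thus also given
by \eqref{eq:rate}.}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:osc}]
We may rotate the $x$-plane, and we may replace $w$ by $cw(x,ct)$, which
multiplies $R$ by $c^2$. So assume that $R=\frac12\diag(1+q,1-q)$ with $|q|<1$.

Identify $\R^2$ with $\C$, and put $\de=\frac12(\de_{x_1}-i\de_{x_2})$ and
$\bar\de=\frac12(\de_{x_1}+i\de_{x_2})$. Represent the trace-free matrix
$\frac12\left(\begin{smallmatrix}\re u&\im u\\ \im u&-\re u
\end{smallmatrix}\right)$ by $u\in\C$. Its divergence is then $\de u$, and
$\dv_xw=2\re\de w$. If $|w|=1$, the matrix $w\otimes w-R$ is represented by
$w^2-q$. Hence we look for solutions $z=(w,u):\R^3\to\C^2$ of the linear system
\begin{equation}\label{eq:lin}
\re\de w=0,\qquad \de_tw+\de u=0
\end{equation}
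which vanish outside $\Omega$ and take values in
$\{(\omega,\omega^2-q):|\omega|=1\}$ almost everywhere in $\Omega$.

\medskip\noindent\emph{Step 1: the simplex.}
For $0<\alpha<\pi/2$, give the five points
\[
(\omega_1,\dots,\omega_5)
=(1,\ e^{i\alpha},\ e^{-i\alpha},\ -e^{i\alpha},\ -e^{-i\alpha})
\]
weights proportional to $(\cos\alpha,\frac12,\frac12,1,1)$. The weighted mean
of the $\omega_j$ is $0$. That of the $\omega_j^2$ is
$(\cos\alpha+3\cos2\alpha)/(\cos\alpha+3)$, which passes from $1$ to $-1$ as
$\alpha$ goes from $0$ to $\pi/2$. Fix $\alpha$ so that it equals $q$.

The points $A_j=(\omega_j,\omega_j^2-q)$ are affinely independent in
$\C^2=\R^4$, because a nonzero real trigonometric polynomial of degree at most
two cannot have five zeros on the circle. So they span a simplex $S$, and $0$
is an interior point of $S$. Let $\lambda_1,\dots,\lambda_5$ be the barycentric
coordinates of $S$.

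\medskip\noindent\emph{Step 2: waves along the edges.}
For every real $\phi\in C_c^\infty(\R^3)$ the field
\[
\mathcal L\phi=8i\,\big(\de\bar\de^2\phi,\ -\de_t\bar\de^2\phi\big)
\]
solves \eqref{eq:lin}, since $\de^2\bar\de^2\phi=\Delta_x^2\phi/16$ is real.
Given $j\ne k$, define the unit vector $\xi$ by
$i\xi=(\omega_j-\omega_k)/|\omega_j-\omega_k|$. As $\omega_j+\omega_k$ is
orthogonal to $\omega_j-\omega_k$, it equals $-2\sigma\xi$ for some real
$\sigma$. The phase $\theta=\xi\cdot x+\sigma t$ has $\de\theta=\bar\xi/2$ and
$\bar\de\theta=\xi/2$. Thus, for any smooth real function $f$,
\[
\mathcal L\big(f(\theta)\big)=f'''(\theta)\,i\xi\,(1,-2\sigma\xi)
=f'''(\theta)\,\frac{A_j-A_k}{|\omega_j-\omega_k|}.
\]
For real $g\in C_c^\infty(\R^3)$, the Leibniz rule now gives, uniformly as
$N\to\infty$,
\begin{equation}\label{eq:wave}
\mathcal L\big(-|\omega_j-\omega_k|\,N^{-3}g\sin N\theta\big)
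=g\cos(N\theta)\,(A_j-A_k)+O(1/N).
\end{equation}
By the Riemann--Lebesgue lemma, these fields tend to zero weakly in $L^2$, and
their $L^2$ norms tend to $|A_j-A_k|\,\|g\|/\sqrt2$.

\medskip\noindent\emph{Step 3: a solution on the unit cube $Q=(0,1)^3$.}
Choose $\chi_n\in C_c^\infty(Q)$ with $0\le\chi_n\le1$ and $\chi_n\to1$
pointwise in $Q$. Choose also a sequence of pairs $j_n<k_n$ in which each of
the ten pairs occurs infinitely often. Starting from $z_0=0$, we construct
solutions $z_n\in C_c^\infty(Q;\C^2)$ of \eqref{eq:lin} with values in the
interior of $S$. Given $z_{n-1}$, let $(j,k)=(j_n,k_n)$ and put
\[
g_n=\chi_n\,\lambda_j(z_{n-1})\,\lambda_k(z_{n-1}),\qquad z_n=z_{n-1}+y_n,
\]
where $y_n$ is the wave \eqref{eq:wave} with $g=g_n$.

By compactness, all coordinates of $z_{n-1}$ lie in $[\beta,1-\beta]$ for some
$\beta>0$. Adding the main term of \eqref{eq:wave} multiplies $\lambda_j$ by
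$1+\chi_n\lambda_k\cos N\theta$ and $\lambda_k$ by
$1-\chi_n\lambda_j\cos N\theta$, and leaves the other coordinates unchanged.
All coordinates therefore remain at least $\beta^2$, whatever $N$ is. So we can
take $N$ so large that $z_n$ has values in the interior of $S$ and, in $L^2$,
\begin{equation}\label{eq:choice}
\|y_n\|\ge\tfrac12|A_j-A_k|\,\|g_n\|,\qquad
\sum_{l<n}|\langle y_l,y_n\rangle|\le2^{-n}.
\end{equation}

Expanding the square and using the second inequality, we get
\[
\Big|\,\|z_n-z_m\|^2-\sum_{l=m+1}^n\|y_l\|^2\Big|\le2^{1-m}
\qquad(0\le m<n).
\]
The $z_n$ are bounded in $L^2$, so the case $m=0$ shows that
$\sum\|y_l\|^2<\infty$. The general case then shows that $z_n$ converges in
$L^2$. The limit $z$ solves \eqref{eq:lin} in $\R^3$, vanishes outside $Q$ and
takes values in $S$. It has integral zero, since every $y_n$ does.

The first inequality in \eqref{eq:choice} gives $\|g_n\|\to0$. Along the
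indices $n$ with $(j_n,k_n)=(j,k)$ we also have
$g_n\to\lambda_j(z)\lambda_k(z)$ in $L^2(Q)$. Hence
$\lambda_j(z)\lambda_k(z)=0$ almost everywhere in $Q$ for all $j<k$. This means
that $z\in\{A_1,\dots,A_5\}$ almost everywhere in $Q$.

\medskip\noindent\emph{Step 4: general $\Omega$.}
Up to a null set, $\Omega$ is a countable disjoint union of open cubes of side
at most $1/n$. System \eqref{eq:lin} is invariant under translations and
dilations of $\R^3$, so we may put a rescaled copy of $z$ in each cube. By
dominated convergence the sum $(w^{(n)},u^{(n)})$ solves \eqref{eq:lin}, and it
takes the required values. Since $w^{(n)}$ has mean zero on each cube, it tends
to zero weakly$^*$ as $n\to\infty$. But $|w^{(n)}|=1$ in $\Omega$, so
infinitely many of the $w^{(n)}$ are distinct.
\end{proof}

\section{Proof of Theorem \ref{t:many}}\label{s:many}

The function $\Phi$ in \eqref{eq:apm} satisfies $\de_\Pi\Phi>0$ near
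$(\rho_m,p(\rho_m))$. For $r$ near $\rho_m$, the equation
$\Phi(r,\Pi)=v_{-2}-v_{+2}$ therefore has a continuous solution $\Pi(r)$ with
$\Pi(\rho_m)=p(\rho_m)$. If $r<\rho_m$, then $\Phi(r,p(r))<v_{-2}-v_{+2}$, and
so $\Pi(r)>p(r)$.

Fix such an $r$ and write $a_\pm=a_\pm(r,\Pi(r))$. After a Galilean
transformation we have $v_\pm=(0,\mp a_\pm)$. Put
\[
\nu_\pm=\pm\frac{\rho_\pm a_\pm}{r-\rho_\pm},\qquad
R=\frac{\Pi(r)-p(r)}{r}\,\id .
\]
Then $R$ is positive definite and \eqref{eq:mass} holds. Both sides of
\eqref{eq:mom} equal $(\Pi(r)-p_\pm)e_2$. As $r\uparrow\rho_m$, the left-hand
sides of \eqref{eq:adm} tend to the negative numbers of Lemma~\ref{l:strict}.
So for $r$ close to $\rho_m$ we have an admissible fan subsolution, and
Proposition~\ref{p:sub} applies. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

For small $\delta>0$ take the data
\[
\rho_\pm=\delta,\qquad v_\pm=(0,\mp a),\qquad
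a=\sqrt{(1-\delta^\gamma)(\delta^{-1}-1)} .
\]
They satisfy \eqref{eq:twoshocks}, and $\rho_m=1$ by \eqref{eq:apm}. For
$r\in\{\frac12,1\}$, equations \eqref{eq:mass} and \eqref{eq:mom} are solved by
$\nu_\pm=\pm s$ and $R=\diag(R_{11},R_{22})$, where $R_{11}$ is free and
\[
s=\frac{\delta a}{r-\delta},\qquad
R_{22}=\frac{\delta a^2}{r-\delta}-\frac{p(r)-p(\delta)}{r}.
\]
For $r=1$ we have $R_{22}=0$ and we take $R_{11}=0$. This is the self-similar
solution. For $r=\frac12$ we take $R_{11}=\delta$.

Now let $\delta\to0$. Then $\delta a^2\to1$ and $\delta\ep(\delta)\to0$, so in
both cases
\[
a\to\infty,\qquad s\to0,\qquad \eta_\pm\to\frac12,\qquad
R_{22}\to\frac{1-p(r)}{r},\qquad
\eta_1-\eta_\pm\to r\ep(r)-\frac{p(r)}2 .
\]
In particular, for $r=\frac12$ the matrix $R$ is positive definite when
$\delta$ is small. Condition \eqref{eq:adm} reads
\[
s(\eta_1-\eta_\pm)\le a(\eta_\pm+p_\pm).
\]
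It holds for small $\delta$, because the left-hand side tends to $0$ and the
right-hand side to $+\infty$. So Proposition~\ref{p:sub} applies for both
values of $r$, and for $r=\frac12$ it gives infinitely many admissible
solutions. By \eqref{eq:rate},
\[
\frac{D_L[\rho,v](0)}{4L\,\delta a}=\frac{\eta_1-\eta_\pm}{r-\delta}
\ \longrightarrow\ h(r):=\ep(r)-\frac{p(r)}{2r},
\]
and the quotient does not depend on $L$. Finally,
\[
h'(r)=\frac{3-\gamma}{2}\,r^{\gamma-2}>0\qquad\text{for }\gamma<3,
\]
so $h(\frac12)<h(1)$. Hence, for small $\delta$, the solutions with $r=\frac12$
have a strictly smaller $D_L(0)$ than the self-similar solution, for every
$L>0$. Definition~\ref{d:rate} is thus violated with $\tau=0$. \qed

\section{Concluding remarks}\label{s:rem}

The threshold $\gamma=3$ has a simple meaning. For $\gamma>1$, a unit of normal
stress costs the energy $1/(\gamma-1)$ when it is supplied by pressure. It
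costs $\frac12$ when it is supplied by oscillations of $v_2$, and this is
cheaper exactly when $\gamma<3$. The function $2\rho h(\rho)$ is the one called
$Q$ in \cite{CK}.

The competing solutions can be made periodic in $x_1$. It suffices to apply
Lemma~\ref{l:osc} to $P_1\cap\{0<x_1<1\}$ and to extend $w$ periodically.

The bound on $\gamma$ can be dropped if the self-similar solution may contain a
contact discontinuity. For a pure contact discontinuity this follows from
\cite{Gi,Ho}, and non-uniqueness for two shocks and a contact is proved in
\cite{BCK}. Proposition~\ref{p:sub} gives a direct argument with a single
intermediate region.

\begin{proposition}
For every $\gamma\ge1$ there are $s,b>0$ such that the self-similar solution
with data $\rho_\pm=1$, $v_\pm=\mp(b,2s)$ is not entropy rate admissible.
\end{proposition}

\begin{proof}
With $r=3$ and $\nu_\pm=\pm s$, equations \eqref{eq:mass} and \eqref{eq:mom}
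hold for $R_{12}=sb$ and $R_{22}=2s^2-(p(3)-1)/3$. Fix $s$ so large that
$R_{22}>s^2$, and fix $\kappa\in(s^2/R_{22},1)$. The choice $R_{11}=\kappa b^2$
makes $R$ positive definite.

Let $b\to\infty$. Then $\eta_1=\frac32\kappa b^2+O(1)$ and
$\eta_\pm=\frac12b^2+O(1)$. The left-hand sides of \eqref{eq:adm} equal
$\frac32s(\kappa-1)b^2+O(1)$, which is negative for large $b$. So
Proposition~\ref{p:sub} gives admissible solutions with
$D_L(0)/L=2s(3\kappa-1)b^2+O(1)$.

The self-similar solution is the two-shock solution for $b=0$, with the
tangential velocity $\mp b$ added in $\pm x_2>0$. The mass in $(-L,L)^2$
initially grows at the rate $8Ls$, so this solution has
$D_L(0)/L=4sb^2+O(1)$. The error terms do not depend on $L$. Since $\kappa<1$,
the self-similar solution has the larger $D_L(0)$ when $b$ is large.
\end{proof}

\end{document}
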